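# A short proof that the genus two G-function of the $A_n$ singularity vanishes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Fu, Liu, Zhang and Zhou that the genus two G-function of the $A_n$ Frobenius manifold is zero. The coefficients of this function, suitably normalized, are rational functions of negative degree. The loop equation, which defines the genus two free energy, prevents them from having poles. The argument also works in types $D$ and $E$.

## 1. Introduction

Dubrovin, S.-Q. Liu and Zhang [DLZ] wrote the genus two free energy of a semisimple Frobenius manifold as a sum of sixteen graph contributions and a remainder $G^{(2)}$, the *genus two G-function*. They conjectured that $G^{(2)}$ vanishes for ADE singularities and for $\mathbb P^1$-orbifolds of ADE type.

**Theorem.** *For every $n\ge1$, the genus two G-function of the Frobenius manifold of the $A_n$ singularity vanishes identically.*

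**Previous proofs.** The explicit formula for $G^{(2)}$ has about a hundred terms.

- Fu, S.-Q. Liu, Zhang and Zhou [FLZZ] proved the Theorem by evaluating these terms with a table of residues and several identities between symmetric functions.
- X. Liu and X. Wang proved the conjecture for all ADE singularities [LW1] and then for the orbifolds [LW2]. They take from the associated cohomological field theory the vanishing of certain invariants of genus $0$, $1$ and $2$. They convert this into identities between rotation coefficients, using a second explicit formula for the genus two free energy, and then check that all terms of $G^{(2)}$ cancel.

These are the only proofs I know of.

**What is new.** The proof below does not evaluate the long coefficients of $G^{(2)}$. It uses no cohomological field theory, no vanishing theorem for genus two invariants, and no theorem extending the genus two free energy across the caustic. Its only genus two inputs are the general statements of Section 2.2, which hold for every semisimple Frobenius manifold. There are three steps.

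1. The two short coefficients that carry a denominator $u_{i,x}$ vanish because the genus one G-function is constant. This observation is from [LW1], and we include its proof.
2. The loop equation shows that a simple first-order operator sends each remaining coefficient to a holomorphic function.
3. This excludes poles, so the coefficients vanish because their degrees are negative.

Steps 2 and 3 are the new part. The principle "no poles and the wrong degree" is familiar from genus one [H, S]. The loop operator was used to exclude poles of another kind, in the jet variables, in [LWZ].

## 2. Definitions

### 2.1. The Frobenius manifold

We recall standard facts from [D, DLZ]. Let
$$W(z)=z^{n+1}+t_nz^{n-1}+\dots+t_1,\qquad t\in M=\mathbb C^n .$$
The map $V\mapsto V(W)$ identifies $T_tM$ with the algebra $\mathbb C[z]/(W')$. The unit is $e=\partial/\partial t_1$, the Euler field $E$ is the class of $W$, and the flat metric is
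$$\eta(A,B)=-\operatorname{Res}_{z=\infty}AB\,dz/W'.$$
The flat coordinates $v^\alpha$ are global coordinates on $M$, and the structure constants $c_{\alpha\beta\gamma}$ are polynomials. Repeated Greek indices are summed.

To label the critical points $z_i$ of $W$, we use the finite cover
$$\widetilde M=\{(z_1,\dots,z_n,t_1):\textstyle\sum z_i=0\}\cong\mathbb C^n,\qquad W'=(n+1)\prod_i(z-z_i).$$
It is graded by $\deg z_i=1$ and $\deg t_1=n+1$. The canonical coordinates are $u_i=W(z_i)$. Write $\partial_i=\partial/\partial u_i$, $u_{ij}=u_i-u_j$ and $z_{ij}=z_i-z_j$. Then $e=\sum\partial_i$ and
$$\eta=\sum_i h_i^2\,du_i^2,\qquad h_i^2=\frac1{W''(z_i)},\qquad \gamma_{ij}:=\frac{\partial_ih_j}{h_i}=\frac{h_ih_j}{z_{ij}^2}\quad(i\ne j).\tag{1}$$
Put $\gamma_{ii}=0$ and $H_i=\frac12\sum_ju_{ij}\gamma_{ij}^2$. As on any semisimple Frobenius manifold, for distinct $i,j,k$,
$$e(h_i)=0,\qquad \partial_k\gamma_{ij}=\gamma_{ik}\gamma_{kj},\qquad u_{ik}\,\partial_k\gamma_{ik}=\gamma_{ik}-\sum_lu_{il}\gamma_{il}\gamma_{lk}.\tag{2}$$

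### 2.2. The free energies and $G^{(2)}$

The free energies are functions of the jet variables $v^{\mu,r}=\partial_x^rv^\mu$.

**Genus one** [DZ, DLZ]. With $\Delta=\det(c_{\alpha\beta\gamma}v_x^\gamma)$,
$$\mathcal F_1=\tfrac1{24}\log\Delta+G,\qquad 24\,\partial_iG=24H_i-\partial_i\log(h_1\cdots h_n).\tag{3}$$

**The loop equation** ([DZ]; it is restated in [LWZ, §2]). For a parameter $\lambda$, put
$$K=(E-\lambda e)^{-1}=\sum_i\frac{\partial_i}{u_i-\lambda},\qquad g(V,V')=\eta(K\cdot V,V').$$
The metric $g=\sum_i h_i^2du_i^2/(u_i-\lambda)$ is flat. The *periods* $p_1,\dots,p_n$ are flat coordinates for $g$ satisfying $\partial_\lambda p_\alpha=-e(p_\alpha)$. Thus $g=\kappa^{\alpha\beta}dp_\alpha dp_\beta$ for a constant symmetric matrix $\kappa$. Let $\nabla$ denote the $\eta$-gradient, and define a derivation $\mathcal D$ by
$$\mathcal D(\partial_x^rv)=\partial_x^rK+\kappa^{\alpha\beta}\sum_{k=1}^r\binom rk\,\partial_x^{k-1}e(p_\alpha)\;\partial_x^{r-k+1}\nabla p_\beta .\tag{4}$$
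The genus two free energy is defined, up to a constant, by the following identity in $\lambda$:
$$
\begin{aligned}
\mathcal D\mathcal F_2={}&\frac{\kappa^{\alpha\beta}}2\sum_{k,l}\Big(\frac{\partial^2\mathcal F_1}{\partial v^{\mu,k}\partial v^{\nu,l}}+\frac{\partial\mathcal F_1}{\partial v^{\mu,k}}\frac{\partial\mathcal F_1}{\partial v^{\nu,l}}\Big)\,\partial_x^{k+1}(\nabla p_\alpha)^\mu\,\partial_x^{l+1}(\nabla p_\beta)^\nu\\
&+\frac{\kappa^{\alpha\beta}}2\sum_k\frac{\partial\mathcal F_1}{\partial v^{\mu,k}}\,\partial_x^{k+1}\big(\nabla\partial_\lambda p_\alpha\cdot\nabla\partial_\lambda p_\beta\cdot v_x\big)^\mu .
\end{aligned}\tag{5}
$$
Neither (4) nor (5) depends on the choice of periods. About the right side of (5) we only use that it is built polynomially from the jets, the structure constants, and derivatives of $\mathcal F_1$ and of the periods.

**The genus two G-function** [DLZ, Theorem 1.1]. It is the remainder in
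$$\mathcal F_2=\sum_{r=1}^{16}q_rQ_r+G^{(2)},\qquad q_r\in\mathbb Q.\tag{6}$$
Each graph contribution $Q_r$ is a polynomial in the following quantities:

- the entries of the inverse of the matrix $(c_{\alpha\beta\gamma}v_x^\gamma)$;
- the genus zero three-point functions $c_{\alpha\beta}^\mu c_{\mu\gamma\nu}v_x^\nu$;
- iterated derivatives of these functions and of $\mathcal F_1$ along the flows $\partial v^\mu/\partial t^{\alpha,0}=c^\mu_{\alpha\beta}v_x^\beta$.

The explicit formula for $G^{(2)}$ is in Appendix A of [DLZ] and is reproduced in Appendix A of [FLZZ]. After expanding $\partial_x=\sum u_{k,x}\partial_k$ in its coefficients, it has the form
$$G^{(2)}=\sum_ia_i\,u_{i,xx}+\sum_{i,j}b_{ij}\,u_{i,x}u_{j,x}+\sum_{i\ne k}\frac{T_{ik}\,u_{i,xx}u_{k,x}+U_{ik}\,u_{k,x}^3}{u_{i,x}},\qquad b_{ij}=b_{ji}.\tag{7}$$
In the notation of those appendices, $G_i^{(2)}=a_i+\sum_{k\ne i}T_{ik}u_{k,x}/u_{i,x}$, $G^{(2)}_{ik}=U_{ik}$ and $b_{ij}=\frac14(P^{(2)}_{ij}+P^{(2)}_{ji})+\delta_{ij}Q_i^{(2)}$.

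Of the long coefficients $a_i$ and $b_{ij}$ we need only the following evident property.

> **(P)** Each term is a monomial in the $h_k^{\pm1}$, $u_{kl}^{\pm1}$, $\gamma_{kl}$ and derivatives of the $h_k$ and $\gamma_{kl}$. It does not depend on the signs chosen for the square roots $h_k$. Counting $\gamma_{kl}$ and $\partial_k$ as $u^{-1}$, the terms of $a_i$ scale as $h^{-2}u^{-2}$ and those of $b_{ij}$ scale as $h^{-2}u^{-3}$.

The two short coefficients are as follows, with $\gamma=\gamma_{ik}$:
$$
\begin{aligned}
5760\,T_{ik}={}&\frac{96H_i\,\partial_kh_i}{h_i^3}-\frac{7\,\partial_ih_i\,\partial_kh_i}{h_i^4}+\frac{48\gamma H_k}{h_ih_k}-\frac{5\gamma\,\partial_kh_k}{h_ih_k^2}+\frac{3h_k\,\partial_i\gamma}{h_i^3}+\frac{2\,\partial_k\gamma}{h_ih_k}\\
&-\frac{35\gamma^2}{h_i^2}+\sum_l\Big(\frac{\partial_k\gamma_{il}}{h_ih_l}-\frac{\gamma_{il}\,\partial_kh_i}{h_i^2h_l}-\frac{3h_k\gamma_{il}\gamma_{kl}}{h_ih_l^2}\Big),\\[4pt]
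5760\,U_{ik}={}&\gamma\Big[\frac{12\gamma^2}{h_ih_k}-\frac{48\gamma H_k}{h_k^2}-\frac{\partial_i\gamma}{h_i^2}-\frac{\partial_k\gamma}{h_k^2}+\frac{\gamma\,\partial_ih_i}{h_i^3}+\frac{3\gamma\,\partial_kh_k}{h_k^3}\\
&\qquad+\sum_l\Big(\frac{\gamma_{il}\gamma_{kl}}{h_l^2}+\frac{\gamma\gamma_{kl}}{h_kh_l}-\frac{\gamma\gamma_{il}}{h_ih_l}\Big)\Big].
\end{aligned}
$$

## 3. Step 1: the denominators disappear

The first lemma is known [H, S]. Here is a direct proof.

**Lemma 1.** *The function $G$ is constant.*

*Proof.* Fix $i$ and put $y=z-z_i$. By (1), (3) and $e(h_i)=0$,
$$\frac{24\,\partial_iG}{h_i^2}=\sum_{j\ne i}h_j^2\Big(\frac{12u_{ij}}{z_{ij}^4}+\frac{h_i^{-2}-h_j^{-2}}{z_{ij}^2}\Big)=\sum_{j\neq i}\operatorname*{Res}_{z=z_j}\frac{12(u_i-W)+6yW'+y^2\big(W''(z_i)-W''\big)}{y^4\,W'}\,dz .$$
If $W=u_i+\sum_{m\ge2}s_my^m$, the numerator equals $-\sum_{m\ge5}(m-3)(m-4)s_my^m$. So the rational function has no pole at $z_i$. It is $O(z^{-3})$ at infinity. Hence the sum of residues is zero. ∎

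**Lemma 2.** *$T_{ik}=U_{ik}=0$ for all $i\ne k$.*

*Proof.* Put
$$\rho=\frac{h_k}{h_i},\qquad \ell_j=\partial_j\log h_j,\qquad S_j=\sum_l\gamma_{jl}\frac{h_j}{h_l},\qquad \Sigma=\sum_l\gamma_{il}\gamma_{kl}\frac{h_ih_k}{h_l^2}.$$
Lemma 1 says that $24H_j=\ell_j+S_j$ for all $j$. From (2) and the definition of $\gamma_{ij}$,
$$
\begin{aligned}
\partial_kH_i&=\tfrac12\gamma^2,\\
\partial_k\ell_i&=\partial_i(\gamma\rho)=\rho\,\partial_i\gamma+\gamma^2-\gamma\rho\,\ell_i,\\
\partial_kS_i&=\rho^{-1}\partial_k\gamma-\gamma^2+\gamma\rho^{-1}(S_k-\ell_k)+\gamma\rho\,S_i-\Sigma .
\end{aligned}
$$
Set $R=\rho\,\partial_i\gamma+\rho^{-1}\partial_k\gamma-12\gamma^2-\Sigma$. Applying $\partial_k$ to $\ell_i+S_i-24H_i=0$ gives
$$Z:=R+\gamma\rho\,(S_i-\ell_i)+\gamma\rho^{-1}(S_k-\ell_k)=0 .$$
Since $\sum_l(h_i/h_l)\,\partial_k\gamma_{il}=\rho^{-1}\partial_k\gamma+\gamma\rho^{-1}S_k-\gamma^2$, the two coefficients read
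$$
\begin{aligned}
5760\,h_i^2\,T_{ik}&=3R+\gamma\rho\,(96H_i-7\ell_i-S_i)+\gamma\rho^{-1}(48H_k-5\ell_k+S_k),\\
5760\,h_ih_k\,U_{ik}&=-\gamma\big[R+\gamma\rho\,(S_i-\ell_i)+\gamma\rho^{-1}(48H_k-3\ell_k-S_k)\big].
\end{aligned}
$$
Substituting $24H_j=\ell_j+S_j$ turns the right sides into $3Z$ and $-\gamma Z$. ∎

It remains to prove the vanishing of
$$\varphi_i=\frac{a_i}{h_i^2},\qquad \varphi_{ij}=\frac{b_{ij}}{h_i^2h_j^2}.$$
By (P) and (1), these are rational functions on $\widetilde M$, regular wherever the $u_l$ are pairwise distinct. Since $\deg h_l^{-2}=n-1$ and $\deg u_l=n+1$, they are homogeneous with
$$\deg\varphi_i=-4,\qquad\deg\varphi_{ij}=-6.\tag{8}$$
So it suffices to show that they have no poles.

## 4. Step 2: what the loop equation says

Let $\Omega\subset M\times\mathbb C$ be the set of $(t,\lambda)$ such that $\lambda$ is not a critical value of $W$. Critical points and critical values are allowed to collide on $\Omega$. Put
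$$w_i=K(\log h_i^2)-\frac1{(u_i-\lambda)^2}.$$

**Lemma 3.** *There is a polynomial $A(z)$, with coefficients holomorphic on $\Omega$, such that for all $i$*
$$K\varphi_i+2w_i\varphi_i=A(z_i).\tag{9}$$
*If all $a_i$ vanish, there is a polynomial $B(z,z')$, with coefficients holomorphic on $\Omega$, such that for all $i,j$*
$$K\varphi_{ij}+\tfrac32(w_i+w_j)\varphi_{ij}=B(z_i,z_j).\tag{10}$$

*Proof.* We compute $\mathcal DG^{(2)}$ and then show that it is holomorphic.

*The action of $\mathcal D$.* Define an endomorphism $N$ of the tangent bundle by
$$\eta(NV,V')=\kappa^{\alpha\beta}\,e(p_\alpha)\,VV'(p_\beta)$$
for $\eta$-flat vector fields $V,V'$. By (4),
$$\mathcal Dv=K,\qquad\mathcal Dv_x=\partial_xK+Nv_x,\qquad\mathcal Dv_{xx}=\partial_x^2K+2Nv_{xx}+(\text{terms quadratic in }v_x).$$
Differentiating $g=\kappa^{\alpha\beta}dp_\alpha dp_\beta$ and using $g(\,\cdot\,,e)=\eta(K,\cdot\,)$, we get
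$$2\eta(NV,V')=Vg(V',e)+V'g(V,e)-e\,g(V,V')=(L_K\eta-L_eg)(V,V'),$$
where $L$ is the Lie derivative. In canonical coordinates,
$$L_K\eta=\sum_i\Big(K(h_i^2)-\frac{2h_i^2}{(u_i-\lambda)^2}\Big)du_i^2,\qquad L_eg=-\sum_i\frac{h_i^2\,du_i^2}{(u_i-\lambda)^2}.$$
Therefore $N\partial_i=\frac12w_i\partial_i$.

Let $a=\sum a_i\,du_i$ and $b=\sum b_{ij}\,du_i\,du_j$. By Lemma 2, $G^{(2)}$ equals $a(v_{xx})$ plus a quadratic form in $v_x$, and this form is $b$ when $a=0$. Hence
$$\mathcal DG^{(2)}=\hat a(v_{xx})+\hat b(v_x,v_x)$$
for a one-form $\hat a$ and a symmetric form $\hat b$, where
$$\hat a=L_Ka+2\,a\circ N,\qquad\text{and}\qquad \hat b=L_Kb+b(N\cdot,\cdot)+b(\cdot,N\cdot)\ \text{ if }a=0.$$
Since $L_K(h_i^2du_i)=w_ih_i^2du_i$, the left sides of (9) and (10) are $\hat a(\partial_i)/h_i^2$ and $\hat b(\partial_i,\partial_j)/(h_i^2h_j^2)$.

*Holomorphy.* On $\Omega$ the roots $p_0,\dots,p_n$ of $W(z)=\lambda$ are simple, so they are locally holomorphic. Their sum is zero, and $\partial_\lambda p_m=-e(p_m)$. The residue theorem for $V(W)^2dz/\big((W-\lambda)W'\big)$ gives $g=-\sum_{m=0}^n dp_m^2$. So we may take $p_1,\dots,p_n$ as the periods.

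By Lemma 1, $\mathcal F_1=\frac1{24}\log\Delta+\text{const}$. It now follows from (4), (5) and (6) that
$$\mathcal DG^{(2)}=\mathcal D\mathcal F_2-\sum_r q_r\,\mathcal DQ_r$$
is, near every point of $\Omega$, a polynomial in $\Delta^{-1},v_x,v_{xx},\dots$ with holomorphic coefficients. The components of $\hat a$ are its first derivatives in $v_{xx}$, and those of $2\hat b$ are its second derivatives in $v_x$. Evaluate these derivatives at $v_x=e$, $v_{xx}=v_{xxx}=\dots=0$, where $\Delta=\det\eta\ne0$. This shows that $\hat a$ and $\hat b$ are holomorphic on all of $\Omega$.

Finally, raise the indices of $\hat a$ and $\hat b$ with $\eta$, and use $T_tM=\mathbb C[z]/(W')$. We obtain polynomials $A(z)$ and $B(z,z')$ with holomorphic coefficients such that $\hat a(\partial_i)=h_i^2A(z_i)$ and $\hat b(\partial_i,\partial_j)=h_i^2h_j^2B(z_i,z_j)$. ∎

## 5. Step 3: there are no poles

### The local picture

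Up to relabelling, a polar hypersurface of $\varphi_i$ or $\varphi_{ij}$ is an irreducible component $Y$ of $\{u_1=u_2\}\subset\widetilde M$.

The map $u:\widetilde M\to\mathbb C^n$ is finite, because it is weighted homogeneous and $u^{-1}(0)=\{0\}$. To see the latter, suppose that all critical values vanish and that $W'$ has $k$ distinct roots. Then $W$ has at least $n+k$ roots counted with multiplicity, so $k=1$ and $W=z^{n+1}$.

Thus $u$ maps $Y$ onto the hyperplane $u_1=u_2$. At a general point $P\in Y$ there is then no other coincidence among the $u_l$, and $u_2,\dots,u_n$ are coordinates on $Y$. Choose a local equation $\tau$ of $Y$ with $u_{12}=\tau^m$. In the coordinates $(\tau,u_2,\dots,u_n)$ we have $u_{12}\partial_1=\frac1m\tau\partial_\tau$.

Let $\operatorname{ord}$ be the order of vanishing along $Y$, normalized by $\operatorname{ord}u_{12}=1$. For every nonzero meromorphic function $f$,
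$$\frac{u_{12}\,\partial_1f}{f}\Big|_Y=\operatorname{ord}f.\tag{11}$$

Put $\sigma=\operatorname{ord}z_{12}$. If $Y=\{z_1=z_2\}$, then $u_{12}=\int_{z_2}^{z_1}W'dz$ is $z_{12}^3$ times a unit near $P$. Otherwise $\sigma=0$. Together with $h_i^{-2}=(n+1)\prod_{l\ne i}z_{il}$, this gives
$$\sigma\in\{0,\tfrac13\},\qquad\operatorname{ord}h_1^2=\operatorname{ord}h_2^2=-\sigma.\tag{12}$$

**Lemma 4.** *Rational functions $\varphi_i$ satisfying (9) have no pole along $Y$. Neither do rational functions $\varphi_{ij}=\varphi_{ji}$ satisfying (10).*

*Proof.* We treat both cases together. Either $\varphi=\varphi_i$, $j=i$ and $c=1$, or $\varphi=\varphi_{ij}$ and $c=\frac32$.

Take a small circle in the $\lambda$-plane around one critical value at $P$, and let $I$ be the set of indices $l$ with $u_l$ inside it. Let $\xi(\lambda)$ be a polynomial whose coefficients are holomorphic near $P$. Multiply (9) or (10) by $-\xi(\lambda)/(2\pi\sqrt{-1})$ and integrate over the circle. The left side becomes
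$$K_\xi\varphi+c\,\big(K_\xi\log(h_i^2h_j^2)+\xi'_i+\xi'_j\big)\,\varphi,\tag{13}$$
where $K_\xi=\sum_{l\in I}\xi(u_l)\partial_l$, and $\xi'_l$ means $\xi'(u_l)$ for $l\in I$ and $0$ otherwise. The right side shows that **(13) is holomorphic near $P$**. In the case of (10), it equals $B_\xi(z_i,z_j)$, where $B_\xi$ is a polynomial with holomorphic coefficients that does not depend on $i,j$.

*Case 1: one of the indices, say $j$, is not in $\{1,2\}$.* Take $I=\{j\}$ and $\xi=\lambda-u_j$. Then $K_\xi=0$, and (13) is $c(1+\delta_{ij})\varphi$. So $\varphi$ is holomorphic.

In the remaining cases $i,j\in\{1,2\}$, and we take $I=\{1,2\}$. Suppose that $\varphi$ has a pole along $Y$. Choose $\xi=\lambda-u_2$, so that $K_\xi=u_{12}\partial_1$. The quotient of (13) by $\varphi$ must vanish on $Y$. By (11) and (12), this fixes the order of the pole:
$$-\operatorname{ord}\varphi=2c\,(1-\sigma).\tag{14}$$

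*Case 2: $i=j$.* Take $\xi=(\lambda-u_1)(\lambda-u_2)$. Then $K_\xi=0$, and (13) is $\pm2c\,u_{12}\varphi$. So $-\operatorname{ord}\varphi\le1$. But (14) gives $-\operatorname{ord}\varphi\ge\frac43$, a contradiction.

*Case 3: $\varphi=\varphi_{12}$.* Take $\xi=(\lambda-u_1)^2(\lambda-u_2)$. Then $K_\xi=0$, $\xi_1'=0$ and $\xi_2'=u_{12}^2$. Applying (13) to $\varphi_{11}$ and to $\varphi_{12}$ gives
$$B_\xi(z_1,z_1)=0,\qquad B_\xi(z_1,z_2)=\tfrac32\,u_{12}^2\,\varphi_{12}.$$
Hence $u_{12}^2\varphi_{12}$ is holomorphic and divisible by $z_{12}$, so $-\operatorname{ord}\varphi\le2-\sigma$. But (14) gives $-\operatorname{ord}\varphi=3-3\sigma>2-\sigma$, a contradiction. ∎

### Proof of the Theorem

By (9) and Lemma 4, the rational functions $\varphi_i$ have no polar hypersurface in $\widetilde M\cong\mathbb C^n$, so they are polynomials. Their degree is negative by (8), so $a_i=0$ for all $i$.

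Now (10) applies, and the same argument gives $b_{ij}=0$. Together with Lemma 2, every coefficient in (7) vanishes. Hence $G^{(2)}=0$. ∎

## 6. Types D and E

The same proof gives the vanishing of $G^{(2)}$ for every simple singularity, first proved in [LW1]. This section is not needed for the Theorem.

Let $W(z,t)$, with $z\in\mathbb C^2$, be the weighted homogeneous miniversal unfolding. Its Frobenius structure is polynomial, of charge $d<1$, and $h_i^{-2}$ is a constant multiple of the Hessian of $W$ at the critical point $z_i$. Let $\widetilde M$ be the normalization of $M$ in the field generated by the coordinates of the $z_i$. The changes are as follows.

1. Lemma 1 is the theorem that $G$ is constant for ADE singularities [H, S]. Lemma 2 used nothing else specific to type $A$.

2. Since $\gamma_{ij}/(h_ih_j)=\frac12h_i^{-2}\partial_i\log h_j^2$, the functions $\varphi_i$ and $\varphi_{ij}$ are again rational, and regular where the $u_l$ are distinct. With $\deg u_l=1$ and $\deg h_l^2=-d$, their degrees are $2d-2$ and $3d-3$. Both are negative.

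3. The metric $g$ is holomorphic, nondegenerate and flat on $\Omega$, so the periods are locally holomorphic there. Thus Lemma 3 holds.

4. The map $u$ is finite by Looijenga's theorem [L]. A general point of $Y$ is a smooth point of $\widetilde M$, by normality. At such a point, either $z_1$ and $z_2$ are distinct Morse points, or they merge into an $A_2$ point. In the first case Lemma 4 applies with $\sigma=0$. In the second, $W=y_1^3+sy_1+s'+y_2^2$ in suitable local coordinates depending holomorphically on $t$. Then $u_{12}$ has the order of $s^{3/2}$, the functions $h_1^{-2}$ and $h_2^{-2}$ have the order of $s^{1/2}$, and $z_1-z_2=O(s^{1/2})$. So Lemma 4 applies with $\sigma=\frac13$.

A rational function without poles on the normal variety $\widetilde M$ is integral over $\mathbb C[t]$. If it is homogeneous of negative degree, it is zero. Hence $G^{(2)}=0$ in types $D$ and $E$ as well.
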